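\documentclass[12pt,leqno]{article}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{pr}[thm]{Proposition}
\newtheorem{lm}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{df}[thm]{Definition}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\dt}{dimtot}
\DeclareMathOperator{\Ind}{Ind}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\Frac}{Frac}
\DeclareMathOperator{\FT}{FT}
\newcommand{\Frob}{\mathrm{Frob}}
\newcommand{\F}{\mathbb F}
\newcommand{\Z}{\mathbb Z}
\newcommand{\A}{\mathbb A}
\newcommand{\Gm}{\mathbb G_{\mathrm m}}
\newcommand{\Ga}{\mathbb G_{\mathrm a}}
\newcommand{\OO}{\mathcal O}
\newcommand{\X}{\mathcal X}
\newcommand{\G}{\mathcal G}
\newcommand{\E}{\mathcal E}
\newcommand{\LL}{\mathcal L_\psi}
\newcommand{\p}{\mathfrak p}
\newcommand{\ori}{\overset{\gets}{\times}}

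\begin{document}

\title{Continuity and jumps of local epsilon factors\\ in families of local fields}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Takeuchi proved that, in equal characteristic, the local epsilon factors of a universally locally acyclic family of isolated singularities are the Frobenius values of a character of the fundamental group of the base. We remove both the restriction on the characteristic and the local acyclicity. The local fields may be $p$-adic, and one family may contain both $p$-adic fields and function fields. The quotient of the generic epsilon factor by a special one is computed as a determinant of vanishing cycles. In particular, the local epsilon factors of a local system on $W(A)[1/p]$ satisfy the reciprocity law whenever its Swan conductor is constant.
\end{abstract}

\section{Introduction}

Consider a local system on the complement of a relative divisor in a smooth curve over a scheme $S$. The theorem of Deligne and Laumon \cite{semi} says two things about the sum of its total dimensions along the fibres of the divisor. The sum is locally constant if the extension by zero is universally locally acyclic. In general, its drop under a specialization is the rank of a group of vanishing cycles. Takeuchi found an analogue of the first statement for local epsilon factors.

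\begin{thm}[{\cite[Theorem 1.3]{Tak}}]\label{tak}
Let $S$ be normal, connected and of finite type over $\F_p$. Let $f\colon X\to Y$ be a morphism of $S$-schemes of finite type, $t\colon Y\to\A^1_S$ an \'etale morphism, and $K$ a constructible complex of finite tor-dimension on $X$. Assume that, relatively to $K$, the morphism $g\colon X\to S$ is universally locally acyclic, and that so is $f$ outside a closed subscheme finite over $S$. For a closed point $s$, multiply the local epsilon factors of the vanishing cycles of $f_s$ with respect to $dt$, with the sign given in (\ref{theta}) below. These products are the Frobenius values of a character of $\pi_1(S)$.
\end{thm}

The local fields in this theorem have characteristic $p$, and nothing is said when $g$ is not locally acyclic. We treat local fields of any characteristic, and we prove the analogue of the second statement of Deligne and Laumon.

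Fix distinct primes $p$ and $\ell$; the case $p=2$ is allowed. Let $\Lambda$ be an artinian local ring with residue field $\overline\F_\ell$, and fix an injective character $\psi\colon\mathbb Q_p/\Z_p\to\Lambda^\times$. Such a ring is the union of its finite subrings. A finite local ring, as used in \cite{Tak}, is treated by passing to its strict henselization. A \emph{local system} is a locally constant \'etale sheaf of finite free $\Lambda$-modules.

\begin{df}
A {\rm family of traits} over a perfect $\F_p$-algebra $A$ is a ring $R$ with a non-zero-divisor $t$ such that $R$ is $t$-adically complete and $R/tR=A$.
\end{df}

Every element of $R$ has a unique Teichm\"uller expansion $\sum[x_i]t^i$. If $p=\sum_{i\geq1}[c_i]t^i$, then $R=W(A)[[t]]/(d)$ with $d=p-\sum[c_i]t^i$. For a perfect $A$-algebra $B$ we put
\[
R_B=W(B)[[t]]/(d),\qquad F_B=R_B[1/t].
\]
Then $R_B$ is a family of traits over $B$. It is a complete discrete valuation ring if $B$ is a field.

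The basic examples are $A[[t]]$, $W(A)$, and $\OO_E\otimes_{W(k)}W(A)$ for a $p$-adic field $E$ with residue field $k$. The fibres can also vary. For $d=p-[a]t^2-[b]t^3$ they have ramification index $2$ where $a\neq0$, ramification index $3$ where $a=0\neq b$, and characteristic $p$ where $a=b=0$.

To normalize the additive characters, we fix a $W(A)$-linear map
\[
\lambda\colon F_A/R\to W(A)[1/p]/W(A)\quad\text{with}\quad\lambda(1/t)=[\lambda_0]/p,\ \ \lambda_0\in A^\times.
\]
One can always take $\lambda(x)=\Res_{t=0}(x\,dt/d)$. The map $\lambda$ extends to every $F_B$.

From now on $S=\Spec A$, and $A$ is the perfection of a finitely generated $\F_p$-algebra. Perfection does not change \'etale topoi. Let $V$ be a local system on $F_A$. A closed point $s\in S$ gives a local field $F_s=F_{k(s)}$, a Galois representation $V_s$, and an additive character $\psi_s=\psi\circ\Tr_{W(k(s))/\Z_p}\circ\lambda$ of level zero. Put
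\begin{equation}\label{theta}
\varphi(s)=\dt V_s=\rk V_s+\mathrm{Sw}\,V_s,\qquad
\theta(s)=(-1)^{\varphi(s)}\varepsilon_0(V_s,\psi_s).
\end{equation}

It is convenient to treat these two invariants together. A \emph{graded character} of a group $G$ is an element of $\Z\times\mathrm{Hom}(G,\Lambda^\times)$; we write this group additively. A representation or perfect complex $M$ gives the graded character $[M]=(\rk M,\det M)$. Let $e_s$ be the graded character $(\varphi(s),\ \Frob_s\mapsto\theta(s))$ of $G_{k(s)}$.

Suppose that $S$ is normal and integral, with generic point $\eta$. For $s\in S$, let $B_s$ be the integral closure of the henselization $\OO^h_{S,s}$ in an algebraic closure $C$ of its fraction field. The group $D_s=\mathrm{Aut}(B_s/\OO^h_{S,s})$ maps to $G_{k(\eta)}$ and to $G_{k(s)}$. It acts on the relative cohomology group
\[
\Phi_s(V)=H^1(\Spec F_{B_s},\Spec F_C;V).
\]
This is a finite free $\Lambda$-module. For $R=A[[t]]$ it is the usual group of vanishing cycles of the extension of $V$ by zero (see Proposition \ref{van} and its proof).

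\begin{thm}\label{jump}
Assume that $S$ is normal and integral.
\begin{enumerate}
\item There is a unique graded character $e_\eta$ of $G_{k(\eta)}$ which, on some dense open subset of $S$, is unramified and specializes to $e_s$ at each closed point.
\item For every closed point $s\in S$, we have
\[
e_\eta-e_s=[\Phi_s(V)]\qquad\text{on }D_s.
\]
\end{enumerate}
\end{thm}

The equality of ranks gives the semi-continuity of $\varphi$. The equality of determinants gives the ramification of the generic epsilon character at $s$ and recovers $\theta(s)$ from it. When $\varphi$ is constant, we can also drop normality.

\begin{thm}\label{cont}
Assume that $S$ is connected and that $\varphi$ is constant. Then there is a continuous character $\rho\colon\pi_1(S)^{ab}\to\Lambda^\times$ with $\rho(\Frob_s)=\theta(s)$ for every closed point $s$.
\end{thm}

We now turn to isolated singularities. Let $S$ be normal and integral. Let $f\colon X\to Y$ be separated and of finite presentation, and let $K\in D_{\rm ctf}(X,\Lambda)$. Assume that $f$ is universally locally acyclic relatively to $K$ outside a closed subscheme $Z$, and that we are in one of two cases.
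\begin{enumerate}
\item[(I)] $Y$ is a smooth $S$-curve with an \'etale map $t\colon Y\to\A^1_S$, and $Z$ is finite over $S$. The additive characters are those defined by $dt$.
\item[(II)] $Y=\Spec R$ for a family of traits, and $Z$ is finite over the closed subscheme $S=\{t=0\}$ of $Y$. The additive characters are the $\psi_s$.
\end{enumerate}
For a closed point $s$, let $f_s$ be the base change of $f$ to $Y_s$ in case (I), and to $\Spec R_{k(s)}$ in case (II). Define $e_s$ by
\[
\varphi(s)=\sum_{z\in Z_s}[k(z):k(s)]\dt R\Phi_{f_s}(K)_z,\qquad
\theta(s)=(-1)^{\varphi(s)}\prod_{z\in Z_s}\varepsilon_0(R\Phi_{f_s}(K)_z).
\]

For a point $z$ of the geometric fibre $Z_{\bar s}$, we define the nearby cycles $\Psi_z$ in the direction of $S$. In case (I) this is the cohomology $R\Gamma(X_{(z)}\times_{S_{(\bar s)}}\Spec C,K)$ of the Milnor fibre of $g\colon X\to S$. In case (II) there is no morphism $X\to S$, and we put
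\[
\Psi_z=\varinjlim_{0\neq b\in B_s}R\Gamma\bigl((X\otimes_RR_{B_s})_{(z)}\setminus\{t=[b]=0\},\,K\bigr).
\]
In both cases let $R\Phi_S(K)_s=\bigoplus_{z\in Z_{\bar s}}\mathrm{Cone}(K_z\to\Psi_z)$. Our main result is the following.

\begin{thm}\label{main}
In cases {\rm(I)} and {\rm(II)}, there is a unique $e_\eta$ as in Theorem \ref{jump}.1. For every closed point $s$, the complex $R\Phi_S(K)_s$ is perfect, and
\[
e_\eta-e_s=-[R\Phi_S(K)_s]\qquad\text{on }D_s.
\]
\end{thm}

\begin{cor}\label{rec}
The function $\theta$ comes from a character of $\pi_1(S)$ if and only if $\det R\Phi_S(K)_s$ is trivial for every closed point $s$. This holds, and $\varphi$ is constant, in each of the following situations.
\begin{enumerate}
\item Case {\rm(I)}, when $g$ is locally acyclic relatively to $K$.
\item Case {\rm(II)}, when $K=\Lambda$, $f$ is flat and is smooth outside $Z$, and $X\otimes_RR_{k(s)}$ is regular for every closed point $s$.
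\end{enumerate}
\end{cor}

The first situation recovers Theorem \ref{tak}, since the characters on affine open subsets glue by the Chebotarev theorem. Three restrictions remain. The parameter space $S$ has characteristic $p$, so we do not treat the bases such as $\Spec\Z[1/2]$ that are discussed in \cite[Section 1]{Tak}. In case (II) the critical values lie on $t=0$. In Theorem \ref{main} the base is normal.

We summarize the proof and its sources. Laumon's formula \cite[(3.5.1.1)]{Lau} expresses an epsilon factor through the twist by the Artin--Schreier sheaf of $t/u$. Takeuchi puts this twist in a family and studies its determinant along $u=0$. We keep his plan, but that sheaf does not exist over a $p$-adic field. We use instead a character which is highly ramified for $u\neq0$ and trivial for $u=0$. The epsilon factors of the twist are then known for $u\neq0$, by Deligne and Henniart \cite{Del,DH}.

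In Section \ref{prel} we realize $\Phi_s(V)$ as a direct summand of the vanishing cycles of a tilt, so that the results of Orgogozo and Saito apply. We then express it through the space of generators of divisors on $\Spec R$. This uses the point of view of Fargues \cite{Far} on the class field theory of Serre \cite{Se}. In Section \ref{eps} we settle rank one by a Fourier transform on $R/t^n$, and deduce a formula of Laumon's type by Brauer induction. Section \ref{results} contains the proofs of the theorems.

Epsilon characters over a single perfect residue field are due to Yasuda \cite{Y3} and, in equal characteristic, also to Guignard \cite{Gui}. Theorem \ref{jump}.1 is close to Yasuda's construction; our concern is with all points of $S$. Marmora \cite{Mar} studies epsilon factors along the passage to a field of norms, and Ansch\"utz and Le Bras \cite{ALB} construct a different Fourier transform in mixed characteristic.

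We use the following notation.
\begin{itemize}
\item $G_k$ is the absolute Galois group of $k$, and $\Frob$ is the geometric Frobenius. The reciprocity map sends uniformizers to geometric Frobenius elements.
\item $B\{u\}$ is the henselization of $B[u]$ along $u=0$, and $j$ denotes the inclusion of the complement of the divisor under consideration.
\item Affine spaces and group schemes over perfect rings are understood to be perfected. $J_n$ is the ring scheme $B\mapsto R_B/t^n$, an affine space with coordinates $x_0,\dots,x_{n-1}$. Its unit group is $U_n=\{x_0\neq0\}$, and $U^i_n$ is the image of $1+t^iR$.
\item For $y\in W(B)[1/p]/W(B)$, $\LL(y)$ is the Artin--Schreier--Witt local system on $\Spec B$ with trace function $\psi(\Tr y)$.
\end{itemize}

\section{Preliminaries on Vanishing Cycles}\label{prel}

\subsection{Tilting}\label{tilting}

We recall the facts that we need. Let $D$ be a $t$-torsion free, $t$-henselian $R$-algebra in which $t$ is a unit multiple of a $p$-th power $\varpi^p$. Suppose that $D/t\cong D_0/h$ with $\varpi\mapsto h^{1/p}$, where $D_0$ is perfect, $h$-torsion free and $h$-henselian.
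\begin{enumerate}
\item[(T1)] The $t$-adic completion of $D$ is perfectoid, and its tilt is the $h$-adic completion of $D_0$ \cite[Lemma 3.10]{BMS}.
\item[(T2)] $D[1/t]$ and $D_0[1/h]$ have the same finite \'etale covers \cite{KL}. For any $t$-torsion free $t$-henselian ring $D$, the covers of $D[1/t]$ do not change when $D$ is completed \cite[Section 5.4]{GR}.
\item[(T3)] The complements in $\Spec D$ and in $\Spec D_0$ of a finitely defined closed subset of $\Spec D/t$ have the same cohomology with constant torsion coefficients \cite[Theorem 2.2.7]{CS}.
\end{enumerate}
A connected affine $\F_p$-scheme is a $K(\pi,1)$ \cite[Theorem 1.1]{Ach}, which means that the cohomology of a local system can be computed on the finite \'etale site. Applying (T3) to finite \'etale covers, we see that $D[1/t]$ has the same property. Hence corresponding local systems in (T2) have the same cohomology, functorially in $D$.

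A \emph{test pair} is a perfectoid Tate pair $(T,T^+)$ of characteristic $p$ with a map $A\to T^+$. An element $x=\sum[x_i]t^i$ of $R_{T^+}$ is \emph{primitive} if $x_0$ is a pseudo-uniformizer and $x_1$ is a unit of $T^+$. Its image $\bar x$ in $R_{T^+/T^{\circ\circ}}$ is then $t$ times a unit. The next lemma is the usual description of untilts, with $R$ in place of the Witt vectors.

\begin{lm}\label{untilt}
The functor $(T,T^+,(x))\mapsto((R_{T^+}/x)[1/t],R_{T^+}/x)$ is an equivalence from test pairs with an ideal generated by a primitive element to perfectoid pairs over $(F_A,R)$. Its inverse is tilting. Every primitive element of $(x)$ generates $(x)$.
\end{lm}
\begin{proof}
Since $(t,x)$ is a regular sequence, $R_{T^+}/x$ is $t$-torsion free, and hence $t$-complete. In this ring $[x_0]$ is a unit multiple of $t$, and the quotient by $t$ is $T^+/x_0$. So (T1) applies.

Conversely, let $(Q,Q^+)$ be a perfectoid pair over $(F_A,R)$, with tilt $(T,T^+)$. Fontaine's map extends to a surjection $R_{T^+}\to Q^+$. Choose $\tau\in T^+$ with $\tau^\sharp=tw$ for a unit $w$, and lift $w$ to $\tilde w\in R_{T^+}$. Then $x=[\tau]-t\tilde w$ is primitive. The map $R_{T^+}/x\to Q^+$ is bijective modulo $t$, hence bijective. Finally, if $vx$ is primitive, then $\bar v$ is a unit, and so is $v$.
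\end{proof}

For a primitive $x$, we write $V_x$ for the local system on $T$ obtained by pulling $V$ back to $(R_{T^+}/x)[1/t]$ and tilting.

We shall use the tower
\[
R^{(0)}=R,\quad t_0=t,\qquad R^{(m+1)}=R^{(m)}[t_{m+1}]/(t_{m+1}^p+t\,t_{m+1}-t_m).
\]
The ring $R^{(m)}$ is free of rank $p^m$ over $R$, and $(R^{(m)},t_m)$ is a family of traits over $A$. The derivative $p\,t_{m+1}^{p-1}+t$ is a unit multiple of $t$, so the tower is \'etale over $F_A$. Its union $R^{(\infty)}$ satisfies
\[
R^{(\infty)}/t=A[\tau^{1/p^\infty}]/\tau,\qquad t_1^p=t(1-t_1).
\]
Thus $V$ gives a local system $V^\flat$ on $A\{\tau\}[1/\tau]$. All of this commutes with base change in $A$. It also follows that $\Spec F_B$ is a $K(\pi,1)$, because it has a pro-finite \'etale cover which is one.

\subsection{Calculation of vanishing cycles}

Call an $A$-algebra \emph{absolute} if it is a normal local domain with algebraically closed fraction field. An absolute algebra $B$ is perfect and strictly henselian. For every prime $\p$, the algebras $B_\p$ and $B/\p$ are again absolute. Put $\mathcal H(B)=R\Gamma(F_B,V)$.

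\begin{pr}\label{van}
Let $B$ be absolute and let $\p$ be a prime of $B$.
\begin{enumerate}
\item The fibre of $\mathcal H(B)\to\mathcal H(B_\p)$ is a finite free module $\Phi(B,\p)$ placed in degree $1$. It is exact in $V$ and commutes with change of $\Lambda$.
\item A local map $B\to B'$ of absolute algebras and a prime $\p'$ above $\p$ give an isomorphism $\Phi(B,\p)\cong\Phi(B',\p')$.
\item Writing $\Phi(B)=\Phi(B,0)$, we have a functorial exact sequence
\[
0\to\Phi(B/\p)\to\Phi(B)\to\Phi(B_\p)\to0.
\]
\item There is a dense open subset of $S$ over which all the $\Phi(B)$ vanish.
\end{enumerate}
\end{pr}
\begin{proof}
Put $\mathcal H^\flat(B)=R\Gamma(B\{\tau\}[1/\tau],V^\flat)=\varinjlim_mR\Gamma(R_B^{(m)}[1/t],V)$. The normalized traces $p^{-m}\Tr$ make $\mathcal H$ a direct summand of $\mathcal H^\flat$, functorially in $B$ and $V$. It is therefore enough to treat $\mathcal H^\flat$.

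A normal domain with algebraically closed fraction field has no higher cohomology with constant coefficients. Hence $R\gamma_*\Lambda=\Lambda$ for $\gamma\colon\Spec B_\p\to\Spec B$. Smooth base change now gives
\[
\mathcal H^\flat(B)=R\Gamma(B\{\tau\}\otimes_BB_\p,Rj_*V^\flat).
\]
The cohomology of the restriction of $Rj_*V^\flat$ to $\{\tau=0\}=\Spec B_\p$ is $\mathcal H^\flat(B_\p)$. The fibre in question is thus
\begin{equation}\label{tube}
R\Gamma(B\{\tau\}\otimes_BB_\p,\,j_!V^\flat).
\end{equation}

The sheaf $j_!V^\flat$ is defined on an \'etale neighbourhood of the zero section of $\A^1_S$, and it is universally locally acyclic over $S$ outside that section. So its nearby cycles $R\Psi$ over $S$ are constructible, are of finite tor-dimension, and commute with every base change (\cite{Org}, \cite[Proposition 2.8]{Sai}). The complex (\ref{tube}) is the stalk of $R\Psi$ at the specialization from $\p$ to the closed point of $\Spec B$. This proves 2, and shows that the Galois actions below are continuous.

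For 1 we may now assume $\p=0$. The Milnor fibre is a connected limit of affine curves over an algebraically closed field, and it meets $\tau=0$. So (\ref{tube}) is concentrated in degree $1$. The same holds after reduction to the residue field of $\Lambda$, which proves 1. Assertion 3 follows from 1 and 2, applied to $\mathcal H(B)\to\mathcal H(B_\p)\to\mathcal H(\Frac B)$. Assertion 4 is generic local acyclicity \cite[Th.\ finitude, 2.13]{SGA}.
\end{proof}

When $S$ is normal, $\Phi_z(V)=\Phi(B_z)$ for every point $z\in S$.

\begin{cor}\label{restr}
Let $S$ be normal and integral. Let $S_1\subset S$ be a normal integral closed subscheme with generic point $\zeta$, and let $z\in S_1$.
\begin{enumerate}
\item On the stabilizer in $D_z$ of a prime of $B_z$ above $\zeta$, we have
\[
[\Phi_z(V)]=[\Phi_z(V|_{S_1})]+[\Phi_\zeta(V)].
\]
\item Let $\Omega\subset S$ be an open subset over which all the $\Phi(B)$ vanish. Then $\Phi_z(V)$ is a local system on the inverse image of $\Omega$ in $\Spec\OO^h_{S,z}$. If $\zeta\in\Omega$, its restriction to $S_1$ is $\Phi_z(V|_{S_1})$.
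\end{enumerate}
\end{cor}
\begin{proof}
Assertion 1 is Proposition \ref{van}.3. If $\p$ lies over $\Omega$, then $\Phi(B_z)\cong\Phi(B_z/\p)$. So the inertia group at $\p$ acts trivially, which gives 2.
\end{proof}

The next proposition replaces $\Spec R_B$ by a scheme of characteristic $p$ without enlarging the cohomology. Let $B$ be absolute. Let $\OO$ be the strict henselization of $\varprojlim_nJ_{n,B}$ at the point $x=t$ of the closed fibre. The $x_0$-adic completion of $\OO$ defines a test pair on which the tautological element $x$ is primitive. By (T2), $V_x$ is a local system on $\OO[1/x_0]$.

\begin{pr}\label{jet}
Pull-back induces an isomorphism $\mathcal H(B)\cong R\Gamma(\OO[1/x_0],V_x)$.
\end{pr}
\begin{proof}
Let $Q$ be the untilt defined by $x$. By the normalized traces, our map is a direct summand of
\begin{equation}\label{up}
R\Gamma(R_B^{(\infty)}[1/t],V)\to R\Gamma(Q\otimes_RR^{(\infty)},V).
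\end{equation}
Let $\xi$ be a primitive element over the completion of $B[\tau^{1/p^\infty}]$ that defines the completion of $R_B^{(\infty)}$. After multiplying by a unit of $R_B$, we may assume that $\bar\xi=t$.

We identify the tilt of the completion of $Q\otimes_RR^{(\infty)}$ by its points in a test pair $(T,T^+)$ over $B$. By Lemma \ref{untilt}, and because $(T^+,T^{\circ\circ})$ is henselian, such a point consists of
\begin{itemize}
\item a primitive element $x\in R_{T^+}$,
\item a lift of the $T^+/T^{\circ\circ}$-point $\bar x$ to $\Spec\OO$, and
\item a pseudo-uniformizer $\tau\in T^+$ such that $(\xi(\tau))=(x)$.
\end{itemize}
The last condition says that $x=v\,\xi(\tau)$ for a unique $v\in R_{T^+}^\times$. Then $\bar x=t\bar v$. Multiplication by $t$ identifies $U=\varprojlim U_n$ with the locus $\{x_0=0\neq x_1\}$. So a lift of $\bar x$ is the same as a lift of $\bar v$ to the strict henselization of $U_B$ at $1$.

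It follows that the tilt is the completion of $\OO'[1/\tau]$, where $\OO'$ is the strict henselization of $\A^1_B\times U$ at the point $(\tau,v)=(0,1)$ of the closed fibre. The map (\ref{up}) becomes
\[
R\Gamma(B\{\tau\}[1/\tau],V^\flat)\to R\Gamma(\OO'[1/\tau],V^\flat).
\]
This is an isomorphism by smooth base change.
\end{proof}

\subsection{Sheaves of rank one}

\begin{lm}\label{pure}
Let $B$ be a perfect ring and $\chi$ a rank one local system on $B\{u\}[1/u]$. Up to isomorphism, $\chi$ is uniquely a product $\chi_0\chi_t\chi_w$, where $\chi_0$ comes from $B$, $\chi_t$ is a Kummer sheaf in $u$, and $\chi_w$ is a local system of $p$-power order on $B[1/u]$ which is trivial at $u=\infty$. Moreover:
\begin{enumerate}
\item If the fibres of $\chi$ over a dense set of points of $\Spec B$ are unramified at $u=0$, then $\chi=\chi_0$.
\item If $B$ is a finite field, then $\chi(-u)=\chi_0(\Frob)$.
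\end{enumerate}
\end{lm}
\begin{proof}
For $\chi$ of order prime to $p$, the decomposition follows from relative purity, and $\chi_t$ is determined by a locally constant residue. For $\chi$ of order $p^r$ we use Artin--Schreier--Witt theory. The group $W_r(B((u)))$ is the direct sum of $W_r(uB[[u]])$, $W_r(B)$ and $W_r(u^{-1}B[u^{-1}])$. Frobenius minus one is bijective on the first summand. Since $B$ is perfect, its cokernel on the third is $\bigoplus_{p\nmid i}W_r(B)[u^{-i}]$. This gives the decomposition, and it gives 1 because $B$ is reduced.

For 2, note that $-u$ is a norm from $B((u^{1/m}))$ for every $m$, so $\chi_t(-u)=1$. Global reciprocity on $\mathbb P^1$, applied to the function $-u$, gives $\chi_w(-u)=1$.
\end{proof}

Let $\pi\in tR^\times$. The element $\pi-[\tau]$ is primitive over the completion of $A[\tau^{1/p^\infty}]$, and its untilt is the completion of $R[\pi^{1/p^\infty}]$. If $A$ is a finite field and $\chi$ is a character of $G_{F_A}$, then
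\begin{equation}\label{norm}
\chi(-\pi)=\chi_{\pi-[\tau]}(-\tau).
\end{equation}
This is clear if $F_A$ has characteristic $p$. Otherwise $-\tau$ is the element of the field of norms \cite{Win} given by the norm-compatible sequence $(-\pi^{1/p^m})_m$. Then (\ref{norm}) is the compatibility of the field of norms with the reciprocity map (\cite{Lb}, \cite[Chapter IV, Section 6]{FV}).

\begin{lm}\label{symb}
Let $\chi$ be a rank one local system on $F_A$.
\begin{enumerate}
\item For $y\in t^\Z R^\times$, there is a rank one local system $\langle\chi,y\rangle$ on $S$ with Frobenius values $\chi_s(y)$.
\item If $S$ is normal and integral and every $\chi_s$ is trivial, then $\chi$ is trivial.
\end{enumerate}
\end{lm}
\begin{proof}
1. The elements $-\pi$ generate $t^\Z R^\times$. For $y=-\pi$, take the factor $(\chi_{\pi-[\tau]})_0$ of Lemma \ref{pure} and use (\ref{norm}).

2. By Lemma \ref{pure}.1 and the Chebotarev theorem, $\chi^\flat$ is trivial. So $\chi$ is trivial on some cover $R^{(m)}[1/t]$. This cover stays connected over $F_s$. Hence its fundamental group and $G_{F_s}$ together generate $\pi_1(F_A)$.
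\end{proof}

A \emph{character sheaf of level $n\geq1$} is a multiplicative rank one local system $\X$ on the $S$-group scheme
\[
t^\Z\times U_n=\Z\times\Gm\times U_n^1.
\]
We write $\X(x)$ for its pull-back by a point $x$. Over a finite field, trace functions identify character sheaves with characters of $F_A^\times/(1+t^nR)$. We recall that a multiplicative local system on $W_r$ over a perfect ring $B$ is $a\mapsto\LL(ya)$ for a unique $y\in p^{-r}W(B)/W(B)$ \cite[Appendix F]{BD}. So for $n\geq2$ we have $\X(1+[z]t^{n-1})=\LL([bz]/p)$ for a unique $b\in A$, the \emph{leading coefficient}. We call $\X$ \emph{clean} if $n=1$ or if $b$ is a unit.

\begin{lm}\label{dual}
The multiplicative local systems on $U^1_n$ are represented by an affine space $P_n$ over $S$ with coordinates $b_1,\dots,b_{n-1}$. The origin is the trivial one, $b_{n-1}$ is the leading coefficient, and $P_{n-1}=\{b_{n-1}=0\}$.
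\end{lm}
\begin{proof}
Let $\phi$ be the Frobenius of the Witt vectors. The Artin--Hasse series
\[
E_i(a)=\exp\Bigl(\sum_{m\geq0}\phi^m(a)t^{ip^m}/p^m\Bigr)\in W(B)[[t]]
\]
defines a homomorphism $W\to U^i_n$ that lifts $W\to\Ga=U^i_n/U^{i+1}_n$. Hence $U^i_n$ is the push-out of $W\leftarrow pW\to U^{i+1}_n$. Suppose that $\X$ is given on $U^{i+1}_n$, and write $\X(E_i(pa))=\LL(ya)$ with $y=\sum_{m\geq1}[y_m]p^{-m}$. Its extensions to $U^i_n$ correspond to the solutions of $py'=y$. These are $y'=[b_i]/p+\sum_m[y_m]p^{-m-1}$, with $b_i$ arbitrary. We conclude by descending induction on $i$.
\end{proof}

\begin{pr}\label{cft}
A character sheaf $\X$ defines a rank one local system $\chi(\X)$ on $F_A$, compatibly with base change, such that
\begin{equation}\label{AJ}
\chi(\X)_x=\X(x)^{-1}\otimes\X(\bar x)
\end{equation}
for every primitive $x$. At a closed point, $\chi(\X)_s$ corresponds to the trace function of $\X_s$ under local class field theory.
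\end{pr}
\begin{proof}
In (\ref{AJ}), $x$ is regarded as a unit of $R_T$. The local system $\X(\bar x)$ lives on $T^+/T^{\circ\circ}$ and lifts uniquely to $T^+$. For $v\in R_{T^+}^\times$, the lift of $\X(\bar v)$ is $\X(v)$. By multiplicativity, the right side of (\ref{AJ}) depends only on the ideal $(x)$, up to canonical isomorphism. By Lemma \ref{untilt} we obtain compatible local systems on all perfectoid pairs over $(F_A,R)$. Such a system descends to $F_A$ \cite[Proposition 9.7, Lemma 15.6]{ECD}.

Over a finite field, for every uniformizer $\pi$ we have
\[
\chi(\X)_{\pi-[\tau]}=\X(-\pi)\otimes\X([\tau])^{-1}\otimes\X(1-\pi[\tau^{-1}])^{-1}.
\]
This is the decomposition of Lemma \ref{pure}. By (\ref{norm}), $\chi(\X)(-\pi)$ is the trace of Frobenius on $\X(-\pi)$. The elements $-\pi$ generate the multiplicative group.
\end{proof}

We shall use the following remark several times. Let a smooth connected unipotent group act trivially on a scheme, and let a complex on it be equivariant against a non-trivial multiplicative local system $\mathcal Y$. Then the complex is zero. Indeed, each stalk $N$ satisfies $N\cong N\otimes\mathcal Y$ on the group, and $\mathcal Y$ has $p$-power order.

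\begin{lm}\label{stable}
There is an integer $m(V)\geq1$, with $m(\Lambda)=1$, which has the following property. If $B$ is absolute and $\X$ is a clean character sheaf of level $n>m(V)$ over $B$, then $R\Gamma(F_B,V\otimes\chi(\X))=0$.
\end{lm}
\begin{proof}
The tautological $V_x$ is defined on the henselization of $A[x_0,x_1^{\pm1},x_2,\dots]$ along $x_0$, with $x_0$ inverted. It descends to the corresponding ring in finitely many variables $x_0,\dots,x_{m-1}$. We take $m(V)=m$.

By Proposition \ref{jet}, (\ref{AJ}) and smooth base change, we must show that $Rj_*(V_x\otimes\X(x)^{-1})$ vanishes at the point $t$ of $J_n$. The group $U_n^{n-1}$ acts by $x_{n-1}\mapsto x_{n-1}+zx_0$ and fixes the other coordinates. So it preserves $V_x$, and it acts trivially on $\{x_0=0\}$. By smooth base change, our complex is equivariant against $\LL(-[bz]/p)$. Since $b$ is a unit, the remark applies.
\end{proof}

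\section{Local Epsilon Factors}\label{eps}

\subsection{Generalities}

Let $F$ be a local field with finite residue field $k$, and let $\psi_F$ be a non-trivial additive character. We give the ring of integers volume one. For an $\ell$-adic representation $W$, Deligne \cite{Del} defines $\varepsilon_0(W,\psi_F)=\varepsilon(W,\psi_F)\det(-\Frob,W^I)$. Yasuda \cite{Y1} extends this to coefficients in $\Lambda$. His constant is multiplicative in exact sequences, commutes with change of $\Lambda$, and agrees with Deligne's on reductions of $\ell$-adic lattices; see also \cite[Section 5]{HM}.

The universal lifting ring of a representation of $G_F$ over a finite field of characteristic $\ell$ is reduced and $\ell$-torsion free. This is a theorem of Helm; see \cite[Theorem 2.5]{Sho}, and \cite{DHKM} for arbitrary $F$. It gives the following principle.
\begin{enumerate}
\item[(D)] Suppose that two rules attach an element of $\Lambda$ to every lift of a given residual representation, compatibly with change of $\Lambda$. If they agree on reductions of $\ell$-adic lattices, then they agree.
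\end{enumerate}

Let $e(W,\psi_F)$ be the graded character of $G_k$ defined as in (\ref{theta}). Graded characters can be induced, in such a way that $\Ind[M]=[\Ind M]$. The following formulas are known for $\ell$-adic representations (\cite[Sections 4, 5]{Del}, and \cite[Th\'eor\`eme 4.6]{DH} for the last one). They hold over $\Lambda$ by (D).
\begin{enumerate}
\item[(E1)] Let $\psi_F$ have level zero. If $W$ is unramified, then $e(W,\psi_F)=[W]$. If $\chi$ has rank one and total dimension $n$, then
\[
\varepsilon_0(\chi,\psi_F)=\sum_{x\in t^{-n}\OO_F^\times/\OO_F}\chi(x)^{-1}\psi_F(x).
\]
\item[(E2)] If $W$ has virtual rank zero, then $\varepsilon_0(W,\psi_F(c\,\cdot))=\det W(c)\,\varepsilon_0(W,\psi_F)$.
\item[(E3)] For a finite separable extension $F'/F$ and $W$ of virtual rank zero over $F'$, we have $e(\Ind W,\psi_F)=\Ind e(W,\psi_F\circ\Tr)$. This holds for every $W$ if $F'/F$ is unramified and $\psi_F$ has level zero.
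\item[(E4)] Let $\chi$ have $p$-power order and even conductor $n$. Suppose that $\chi(1+x)=\psi_F(yx)$ for $x\in t^{n/2}\OO_F$. If all slopes of $W$ are less than $n/2-1$, then $\dt(W\otimes\chi)=n\rk W$ and
\[
\varepsilon_0(W\otimes\chi,\psi_F)=\det W(y)^{-1}\,\varepsilon_0(\chi,\psi_F)^{\rk W}.
\]
\end{enumerate}

\subsection{The case of rank one}

Over any perfect $A$-algebra, let $\FT$ be the Fourier transform on $J_n$ with kernel $\LL(\lambda(xy/t^n))$, formed with compact supports and without shift. For $y\neq0$ the kernel is a non-trivial multiplicative local system in $x$, so it has no cohomology. The usual computation then gives
\[
\FT\circ\FT=[-1]^*(-n)[-2n].
\]
In particular $\FT$ is an equivalence.

\begin{lm}\label{gauss}
Let $\X$ be clean of level $n$. The direct image with compact supports of $\X(x/t^n)^{-1}\otimes\LL(\lambda(x/t^n))$ under $U_n\to S$ is $\G_n[-n]$, for a rank one local system $\G_n$. For $V=\chi(\X)$ we have $e_s=(n,\G_{n,s})$ at every closed point, and all the $\Phi(B)$ vanish.
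\end{lm}
\begin{proof}
For $n=1$ this is the classical Gauss sum, and $\Phi(B)=0$ because $V^\flat$ is tame. Let $n\geq2$. Then $\Phi(B)=0$ by Lemma \ref{stable}. The transform $\FT(j_!\X^{-1})$ is equivariant against $\X$, so it vanishes on $\{y_0=0\}$. It is therefore $j_!\X\otimes I(\X)$, where $I(\X)$ is its restriction to $y=1$.

By inversion, $I(\X)\otimes I(\X^{-1})$ is a rank one local system in degree $2n$. So each factor is a shifted rank one local system. Each lies in degrees at least $n$, because $U_n$ is smooth and affine. Hence each lies in degree $n$. We obtain
\begin{equation}\label{IG}
I(\X)=\G_n\otimes\X(t)^{-n}[-n].
\end{equation}
The formula for $e_s$ follows from (E1) and the trace formula.
\end{proof}

Let $S$ be normal and integral. Fix a character sheaf of level one over $S$. Its product with the universal multiplicative local system on $U^1_n$ is a character sheaf $\X$ over $P_n$. It is clean of level $m$ on $P_m\setminus P_{m-1}$, where $P_1=S$ and $P_0=\emptyset$. So $\G_m$ is defined on this stratum.

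\begin{lm}\label{one}
Let $n\geq2$, and let $\zeta\in P_n$ be the generic point of $P_{n-1}$. Then $\Phi_\zeta(\chi(\X))\cong\G_n\otimes\G_{n-1}^{-1}$ as representations of $D_\zeta$.
\end{lm}
\begin{proof}
Let $B=B_\zeta$. This is a valuation ring, with fraction field $C$ and residue field $\kappa$. Write $\gamma$ and $i$ for the inclusions of the generic and special fibres of $J_{n,B}$. Put
\[
N=i^*R\gamma_*(j_!\X_C^{-1}).
\]
We have $\mathcal H(C)=0$ by Lemma \ref{stable}, and $j_!\X_C^{-1}=Rj_*\X_C^{-1}$ by equivariance under $U^{n-1}_n$. On $U_{n,B}$ we have $R\gamma_*\X_C^{-1}=\X^{-1}$. So Proposition \ref{jet} and (\ref{AJ}) give
\begin{equation}\label{Nt}
\Phi(B)[-1]=N_t\otimes\X(t).
\end{equation}

The equivalence $\FT$ commutes with $i^*$ and $\gamma^*$. It therefore commutes with the right adjoint $R\gamma_*$. Taking the stalk at $y=1$, we find
\begin{equation}\label{int}
R\Gamma_c\bigl(J_{n,\kappa},N\otimes\LL(\lambda(x/t^n))\bigr)=I(\X_C)=\G_n\otimes\X(t)^{-n}[-n].
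\end{equation}
The complex $N$ is $U_n$-equivariant against $\X_\kappa^{-1}$. We compute the left side of (\ref{int}) orbit by orbit.
\begin{itemize}
\item On the open orbit, $N=\X_\kappa^{-1}$ does not depend on $x_{n-1}$. Integration over $x_{n-1}$ gives zero.
\item On the orbit of $t^m$ with $2\leq m<n$, the group $U_n^{n-2}$ acts trivially, and $\X_\kappa$ is non-trivial on this group. So $N$ vanishes there.
\item Let $q$ be the order of $\X$ on $\Gm$. The complex $R\gamma_*j_!\X_C^{-1}$ is equivariant for the contracting action $x\mapsto[z^q]x$ of $\Gm$. For such a complex, the stalk at the origin equals the global cohomology \cite[Lemme 6.1]{Ver}. Using this over $B$ and over $C$, we get $N_0=R\Gamma(J_{n,C},j_!\X_C^{-1})=0$.
\item The orbit of $t$ is identified with $U_{n-1}$ by $x=tv$. On it $N=N_t\otimes\X_\kappa(v)^{-1}$. Its contribution is $N_t\otimes\G_{n-1}\otimes\X(t)^{1-n}[1-n]$.
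\end{itemize}
Comparing with (\ref{int}) gives $N_t\otimes\X(t)=\G_n\otimes\G_{n-1}^{-1}[-1]$. All the identifications are $D_\zeta$-equivariant, so (\ref{Nt}) finishes the proof.
\end{proof}

\begin{pr}\label{rankone}
Theorem \ref{jump} holds for $V=\chi(\X')$, where $\X'$ is any character sheaf over $S$.
\end{pr}
\begin{proof}
We first treat the universal $\X$. Let $z$ be a closed point of $P_n$. By Lemma \ref{gauss} and Corollary \ref{restr}.2,
\[
\delta_n=(n,\G_n)-e_z-[\Phi_z(\chi(\X))]
\]
is a graded character of the fundamental group of $\Spec\OO^h_{P_n,z}\setminus P_{n-1}$. We show by induction on $n$ that $\delta_n=0$.

If $z\notin P_{n-1}$, this is Lemma \ref{gauss}. Otherwise $\OO^h_{P_n,z}=A'\{b\}$, where $A'=\OO^h_{P_{n-1},z}$ and $b=b_{n-1}$. By Corollary \ref{restr}.1 and Lemma \ref{one}, the restriction of $\delta_n$ to $(\Frac A')\{b\}[1/b]$ is $\delta_{n-1}=0$. By Lemma \ref{pure}.1, $\delta_n$ comes from $A'$. It is trivial at the generic point of the normal ring $A'$, so it is trivial.

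Now let $n$ be the smallest level of $\X'$. For a suitable choice of the factor of level one, $\X'$ is the pull-back of $\X$ by a section $S\to P_n$. The image of this section is not contained in $P_{n-1}$. We restrict the identity $\delta_n=0$ to it, using Corollary \ref{restr}.2.
\end{proof}

\subsection{A formula of Laumon's type}\label{laum}

Let $V$ have rank $r$. Let $n$ be an even integer such that all slopes of all the $V_s$ are less than $n/2-1$. Over $\A^1_S$, with coordinate $u$, let $\X_u$ be the character sheaf which is trivial on $\Z\times\Gm$ and is given on $U^1_n$ by the point $(0,\dots,0,u)$ of $P_n$. It is trivial for $u=0$ and clean for $u\neq0$.

Over $u\neq0$ there is an element $y$, equal to $t^{-n}$ times a unit, such that $\X_u(1+x)=\LL(\lambda(yx))$ for $x\in t^{n/2}R/t^nR$. Indeed, the coefficients of $y$ can be chosen one at a time, using the description of multiplicative local systems on $\Ga$. Put
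\[
M=V\otimes\chi(\X_u),\qquad\E=\G_n^{\otimes r}\otimes\langle\det V,y\rangle^{-1}.
\]
By (E4), the invariant $e$ of $M$ at each closed point of $\mathbb G_{\mathrm m,S}$ is the fibre of $(nr,\E)$.

\begin{pr}\label{laumon}
Suppose that $S=\Spec k$ for a finite field $k$. At the origin of $\A^1_k$ we have
\[
(nr,\E)-[\Phi_0(M)]=e(V,\psi_s)\qquad\text{on }D_0.
\]
\end{pr}
\begin{proof}
Write $F=F_k$. By (D), we may assume that $V$ is the reduction of an $\ell$-adic lattice. By Proposition \ref{van}.1 we may pass to the limit, and both sides then depend additively on the class of the $\ell$-adic representation. By Brauer's theorem in the form of \cite[1.5, 4.10]{Del}, this class is an integral combination of the trivial representation and of terms $\Ind_{F'}^F(\mu-\mu')$. Here $F'/F$ is finite separable, and $\mu,\mu'$ have rank one.

It suffices to prove Theorem \ref{jump} over $\A^1_k$ for the product of each such term with $\chi(\X_u)$. Indeed, the theorem then holds for $M$, and its $e_\eta$ is $(nr,\E)$ by the Chebotarev theorem. For the trivial representation, we apply Proposition \ref{rankone}.

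Let $k'$ be the residue field of $F'$, and consider the constant family of traits over $\A^1_{k'}$ defined by $F'$. Let $\X'$ be the product of the character sheaf of $\mu$ and the pull-back of $\X_u$ by the norm. By Proposition \ref{cft} and local class field theory, $\chi(\X')$ and $\mu\otimes\chi(\X_u)$ agree at all closed points. They are isomorphic by Lemma \ref{symb}.2.

Choose $c\in F'^\times$ so that $\lambda\circ\Tr(c\,\cdot)$ has level zero. For this choice, Proposition \ref{rankone} gives Theorem \ref{jump} for $W=(\mu-\mu')\otimes\chi(\X_u)$. It does so modulo every power of $\ell$, with an open subset that does not depend on the power. Replacing $\lambda\circ\Tr(c\,\cdot)$ by $\lambda\circ\Tr$ changes $e_\eta$ and $e_s$ by the same constant character, by (E2). Finally, $e$ commutes with the induction of $W$ by (E3), and $\Phi$ does so by Shapiro's lemma.
\end{proof}

\section{Main Results}\label{results}

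\subsection{Local systems}

We first note that the slopes of the $V_s$ are bounded. Trivialize $V$ on a torsor over $F_A$ under a finite group $G$. For $\sigma\neq1$, the elements $\beta-\sigma\beta$ generate the unit ideal of the torsor. So there is an identity $\sum\alpha_i(\beta_i-\sigma\beta_i)=t^N$ with $\alpha_i,\beta_i$ integral over $R$. It bounds the lower ramification breaks of every fibre by $N|G|$, and hence also the upper ones.

We may therefore choose $n>m(V)$ as in Section \ref{laum}, and form $M$ and $\E$. By Lemma \ref{stable}, all the groups $\Phi(B)$ of $M$ vanish over $u\neq0$.

\begin{proof}[Proof of Theorem \ref{jump}]
For $z\in S$, put $A_z=\OO^h_{S,z}$. By Corollary \ref{restr}.2,
\[
\Theta_z=(nr,\E)-[\Phi_{(z,0)}(M)]
\]
is a graded character of the fundamental group of $A_z\{u\}[1/u]$. Let $s$ be a closed point. Restriction to the line $\{s\}\times\A^1$ and Proposition \ref{laumon} give
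\begin{equation}\label{vert}
\Theta_s=e_s\qquad\text{on }k(s)\{u\}[1/u].
\end{equation}
Over the divisor $u=0$ we have $M=V$. So Corollary \ref{restr}.1 gives
\begin{equation}\label{hor}
\Theta_s=\Theta_\eta-[\Phi_s(V)]\qquad\text{on }(\Frac A_s)\{u\}[1/u].
\end{equation}

Choose a dense open subset $\Spec A'$ of $S$ such that $\Theta_\eta$ extends to $A'\{u\}[1/u]$ and such that the $\Phi_s(V)$ vanish on it. Let $s$ be a closed point of this subset. By (\ref{hor}), Lemma \ref{pure}.1 and the normality of $A_s$, we have $\Theta_s=\Theta_\eta$ on all of $A_s\{u\}[1/u]$. By (\ref{vert}), the fibre of $\Theta_\eta$ at $s$ is then $e_s$, which is unramified at $u=0$. These points $s$ are dense. By Lemma \ref{pure}.1, $\Theta_\eta$ comes from a graded character $e_\eta$ of $\pi_1(\Spec A')$. This proves the existence in 1. The uniqueness follows from the Chebotarev theorem.

Now let $s$ be any closed point of $S$. The right side of (\ref{hor}) is $e_\eta-[\Phi_s(V)]$, which is unramified at $u=0$. By Lemma \ref{pure}.1, $\Theta_s$ comes from the henselian ring $A_s$. So it equals $e_s$, by (\ref{vert}). Now (\ref{hor}) is the formula in 2.
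\end{proof}

\begin{proof}[Proof of Theorem \ref{cont}]
Apply Theorem \ref{jump} to the normalization of an integral closed subscheme of $S$. Since $\varphi$ is constant, the free modules $\Phi_s(V)$ have rank zero. By Proposition \ref{van}.2 and 3, it follows that $\Phi(B)=0$ for $V$ and for every absolute $B$.

Consider the noetherian topos $\mathcal T=S\ori_{\A^1_S}\mathbb G_{\mathrm m,S}$, where $S$ is the section $u=0$. The sheaf $\mathcal C^\flat=R^1\Psi(j_!M^\flat)$, restricted to $\tau=0$, is constructible on $\mathcal T$. For a point $(z\gets z')$ of $\mathcal T$, let $B$ be the integral closure in $k(z')$ of the image of the strict henselization of $\A^1_S$ at $z$. The stalk of $\mathcal C^\flat$ is given by (\ref{tube}) with $\p=0$. So it contains the group $\Phi(B)$ of $M$ as a canonical direct summand.

The cospecialization maps are composites of isomorphisms and of the two maps in Proposition \ref{van}.3. They therefore commute with the projectors onto these summands. The graph of the projectors is thus stable under generization. It is open and closed over each stratum on which $\mathcal C^\flat$ is locally constant. Hence it is open, and the summands form a constructible subsheaf $\mathcal C$.

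The cospecializations of $\mathcal C$ are of two kinds. The first is $\Phi(B/\p)\to\Phi(B)$ with $u\notin\p$; it is bijective by Lemma \ref{stable}. The second is $\Phi(B)\to\Phi(B_\p)$ with $u\in\p$; it is bijective by the first paragraph. So $\mathcal C$ is locally constant \cite[Lemma 2.9]{Tak}.

Put $\Theta=\E\otimes(\det\mathcal C)^{-1}$. The proof of Theorem \ref{jump}, applied to the normalization of $S$, shows that $\Theta$ is unramified at $u=0$ over every generic point of $S$. By Lemma \ref{pure}.1, $\Theta$ is constant on $\OO^{sh}_{S,z}\{u\}[1/u]$ for every geometric point $z$. So its direct image on $S$ is a rank one local system whose pull-back is $\Theta$. Its Frobenius values are the $\theta(s)$, by Proposition \ref{laumon}.
\end{proof}

\subsection{Isolated singularities}

Let $\kappa$ be the perfection of a finitely generated field. A Galois representation of a field $F_\kappa$ spreads out, by (T2). So Theorem \ref{jump}.1 attaches to it a graded character $e$ of $G_\kappa$. By the Chebotarev theorem, $e$ is additive, commutes with finite extensions of $\kappa$, and satisfies (E2), (E3) and the first part of (E1). We extend it to perfect complexes by additivity, and to algebraic extensions of $\kappa$ by passing to the limit.

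\begin{proof}[Proof of Theorem \ref{main}]
The data descend to a noetherian base; for the local acyclicity, see \cite[Section 3]{HS}. By \cite[Proposition 2.8]{Sai}, recalled in \cite[Proposition 2.2]{Tak}, the complexes $R\Psi_fK$ and $R\Phi_fK$ are constructible, are of finite tor-dimension, and commute with base change.

After shrinking $S$, the reduced schemes $Z$ and $f(Z)$ become \'etale over $S$. Over the generic point, the direct image of $R\Phi_fK$ on $f(Z)\ori_Y(Y\setminus f(Z))$ is a perfect complex of representations of local Galois groups. By constructibility, after further shrinking it comes from a bounded complex of local systems on a punctured \'etale neighbourhood of $f(Z)$. So $e_\eta$ exists by Theorem \ref{jump}.1. It is the sum of the induced invariants $e$ of the vanishing cycles over $\eta$.

\emph{Reduction to $Y$.} Fix a closed point $s$ and a point $y\in f(Z_s)$. Let $Y^h$ be the henselization of $Y$ at $y$, and put $A_s=\OO^h_{S,s}$. Let $\mathcal F$ be the direct image of $R\Psi_fK$ under $Z_y\ori_YY\to y\ori_YY=Y^h$. Choose a divisor $\Delta\subset Y^h$ that contains the image of $Z$. In case (II) we take $\Delta=\{t=0\}$. In case (I) we take $\Delta=\{P=0\}$ for a monic polynomial $P\in A_s[t]$.

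For $v\in\Delta$, let $F_v$ be the local field at $v$ of the fibre of $Y$, and put
\[
W_v(\mathcal F)=\mathrm{Cone}(\mathcal F_v\to\mathcal F|_{F_v}).
\]
The distinguished triangle of \cite[Proposition 2.8]{Sai} shows two things. The complex $\mathcal F$ is locally constant outside $\Delta$. Moreover $W_v(\mathcal F)$ is the sum of the induced vanishing cycles at the points of $Z$ above $v$.

Define $R\Phi_S(\mathcal F)$ as in the introduction, for the identity of $Y$ and the geometric points above $y$. By the Leray spectral sequence, it is the part of $R\Phi_S(K)_s$ that comes from $Z_y$. It therefore suffices to prove
\begin{equation}\label{loc}
\sum_{v\in\Delta\text{ generic}}\Ind e(W_v(\mathcal F))-\Ind e(W_y(\mathcal F))=-[R\Phi_S(\mathcal F)]
\end{equation}
for every $\mathcal F\in D_{\rm ctf}(Y^h,\Lambda)$ that is locally constant outside $\Delta$. The perfectness of $R\Phi_S(\mathcal F)$ will follow from the same d\'evissage.

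Both sides of (\ref{loc}) are additive in $\mathcal F$. If $\mathcal F$ is supported on $\Delta$, then $W_v(\mathcal F)=\mathcal F_v[1]$, and $R\Phi_S(\mathcal F)$ is the cone of $\Ind\mathcal F_y\to\bigoplus_v\Ind\mathcal F_v$. So (\ref{loc}) follows from (E1). The schemes $Y^h\setminus\Delta$ in case (I) and $\Spec F_{A_s}$ in case (II) are $K(\pi,1)$. On them, $\mathcal F$ is therefore represented by a bounded complex of local systems. We are reduced to $\mathcal F=j_!V$ for a local system $V$, and $V$ is defined over an \'etale neighbourhood of $s$.

\emph{Case} (II). Put $B=B_s$. The local ring of $R_B$ at $(t)$ is a discrete valuation ring with completion $R_C$. So the stalk of $Rj_*V$ at this point is $\mathcal H(C)$. The triangle relating $j_!V$ and $Rj_*V$ identifies $R\Phi_S(j_!V)$ with the fibre of $\mathcal H(B)\to\mathcal H(C)$, that is, with $\Phi_s(V)[-1]$. So (\ref{loc}) is Theorem \ref{jump}.

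\emph{Case} (I). Here the points of $\Delta$ may collide. For $\mathcal F=\Lambda$ both sides of (\ref{loc}) vanish, so the formula holds for $j_!\Lambda$. We may thus assume that $V$ has virtual rank zero. Choose $c\in\{0,1\}$ so that $t+c$ is a unit at $y$. For $\nu=1,2$ put
\[
h=(t+c)P^{p\nu},\qquad\text{so that}\qquad dh=P^{p\nu}dt.
\]
The map $h\colon Y^h\to\Spec A_s\{h\}$ is finite and flat. It is \'etale outside $h^{-1}(0)=\Delta$. Hence $h_*V$ is a virtual local system on $A_s((h))$, and $[\Phi_s(h_*V)]=-[R\Phi_S(j_!V)]$.

Apply Theorem \ref{jump} to $h_*V$ and the form $dh$. By (E3), we obtain (\ref{loc}) with $P^{p\nu}dt$ in place of $dt$. By (E2), each local term satisfies
\[
e(V,dt)=2\,e(V,P^pdt)-e(V,P^{2p}dt).
\]
So twice the formula for $\nu=1$, minus the formula for $\nu=2$, is (\ref{loc}).
\end{proof}

\begin{proof}[Proof of Corollary \ref{rec}]
Since $S$ is normal, $\theta$ comes from $\pi_1(S)$ exactly when the characters underlying $e_\eta$ and $e_s$ agree on every $D_s$. So the first assertion follows from Theorem \ref{main}. It remains to show that $R\Phi_S(K)_s=0$ in the two situations. In the first, this is the definition of local acyclicity.

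In the second, put $B=B_s$ and let $z\in Z_{\bar s}$. If $f$ is smooth at $z$, then $\Psi_z=\Lambda$ because $\Phi_s(\Lambda)=0$. Otherwise, flatness and regularity show that the strict henselization of $X\otimes_RR_B$ at $z$ is a hypersurface $\mathcal Q/H$. Here $\mathcal Q$ is the strict henselization of $R_B[y_0,\dots,y_m]$ at the origin of the closed fibre, and the image of $H(0)$ in $R_{k(\bar s)}$ is a uniformizer.

Let $\mathcal Q_\infty=\mathcal Q[y_0^{1/p^\infty},\dots,y_m^{1/p^\infty}]$. Then $D_0=\mathcal Q_\infty/t$ is the perfection of the strict henselization of $B[y_0,\dots,y_m]$. Let $h\in D_0$ be the image of $H$, and let $\varpi\in\mathcal Q_\infty$ lift $h^{1/p}$. Write $\varpi^p=H+tw$. Evaluate at the origin over $R_{k(\bar s)}$. There $H$ has valuation $1$ and $\varpi^p$ has valuation at least $p$, so $w$ is a unit. Hence Section \ref{tilting} applies to $D=\mathcal Q_\infty/H$.

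The ring $D$ is a union of finite free extensions of $\mathcal Q/H$ of $p$-power degree. By the normalized traces and (T3), $\Psi_z$ is a direct summand of
\[
\varinjlim_{b\neq0}R\Gamma(\Spec D_0\setminus\{h=b=0\},\Lambda).
\]
Each of these open subsets contains the generic fibre over $B$. As in the proof of Proposition \ref{van}, $\Lambda$ is the derived direct image of its restriction to that fibre. So each term equals $R\Gamma(D_0,\Lambda)=\Lambda$. The summand $\Psi_z$ contains the unit section, so $\Psi_z=\Lambda$.
\end{proof}

\begin{thebibliography}{99}
\bibitem{Ach} Achinger, P.: Wild ramification and $K(\pi,1)$ spaces, Invent. Math. 210 (2017).
\bibitem{ALB} Ansch\"utz, J., Le Bras, A.-C.: A Fourier transform for Banach--Colmez spaces, arXiv:2111.11116.
\bibitem{BMS} Bhatt, B., Morrow, M., Scholze, P.: Integral $p$-adic Hodge theory, Publ. Math. IH\'ES 128 (2018).
\bibitem{BD} Boyarchenko, M., Drinfeld, V.: A motivated introduction to character sheaves and the orbit method for unipotent groups in positive characteristic, arXiv:math/0609769.
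\bibitem{CS} \v Cesnavi\v cius, K., Scholze, P.: Purity for flat cohomology, Ann. of Math. 199 (2024).
\bibitem{DHKM} Dat, J.-F., Helm, D., Kurinczuk, R., Moss, G.: Moduli of Langlands parameters, arXiv:2009.06708.
\bibitem{Del} Deligne, P.: Les constantes des \'equations fonctionnelles des fonctions $L$, Lecture Notes in Math. 349 (1973), 501--597.
\bibitem{SGA} Deligne, P.: Cohomologie \'etale (SGA $4\frac12$), Lecture Notes in Math. 569 (1977).
\bibitem{DH} Deligne, P., Henniart, G.: Sur la variation, par torsion, des constantes locales d'\'equations fonctionnelles de fonctions $L$, Invent. Math. 64 (1981), 89--118.
\bibitem{Far} Fargues, L.: Simple connexit\'e des fibres d'une application d'Abel--Jacobi et corps de classes local, Ann. Sci. \'ENS 53 (2020).
\bibitem{FV} Fesenko, I., Vostokov, S.: Local fields and their extensions, second edition, Amer. Math. Soc., 2002.
\bibitem{GR} Gabber, O., Ramero, L.: Almost ring theory, Lecture Notes in Math. 1800 (2003).
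\bibitem{Gui} Guignard, Q.: Geometric local epsilon factors, arXiv:1902.06523.
\bibitem{HS} Hansen, D., Scholze, P.: Relative perversity, Comm. Amer. Math. Soc. 3 (2023).
\bibitem{HM} Helm, D., Moss, G.: Deligne--Langlands gamma factors in families, arXiv:1510.08743.
\bibitem{KL} Kedlaya, K., Liu, R.: Relative $p$-adic Hodge theory: foundations, Ast\'erisque 371 (2015).
\bibitem{Lb} Laubie, F.: Extensions de Lie et groupes d'automorphismes de corps locaux, Compositio Math. 67 (1988).
\bibitem{semi} Laumon, G.: Semi-continuit\'e du conducteur de Swan (d'apr\`es P. Deligne), Ast\'erisque 82--83 (1981), 173--219.
\bibitem{Lau} Laumon, G.: Transformation de Fourier, constantes d'\'equations fonctionnelles et conjecture de Weil, Publ. Math. IH\'ES 65 (1987), 131--210.
\bibitem{Mar} Marmora, A.: Facteurs epsilon $p$-adiques, Compositio Math. 144 (2008), 439--483.
\bibitem{Org} Orgogozo, F.: Modifications et cycles proches sur une base g\'en\'erale, Int. Math. Res. Not. 2006.
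\bibitem{Sai} Saito, T.: The characteristic cycle and the singular support of a constructible sheaf, Invent. Math. 207 (2017), 597--695.
\bibitem{ECD} Scholze, P.: \'Etale cohomology of diamonds, arXiv:1709.07343.
\bibitem{Se} Serre, J.-P.: Sur les corps locaux \`a corps r\'esiduel alg\'ebriquement clos, Bull. Soc. Math. France 89 (1961).
\bibitem{Sho} Shotton, J.: The Breuil--M\'ezard conjecture when $l\neq p$, Duke Math. J. 167 (2018).
\bibitem{Tak} Takeuchi, D.: On continuity of local epsilon factors of $\ell$-adic sheaves, arXiv:2003.06931, version of March 2020.
\bibitem{Ver} Verdier, J.-L.: Sp\'ecialisation de faisceaux et monodromie mod\'er\'ee, Ast\'erisque 101--102 (1983).
\bibitem{Win} Wintenberger, J.-P.: Le corps des normes de certaines extensions infinies de corps locaux; applications, Ann. Sci. \'ENS 16 (1983).
\bibitem{Y3} Yasuda, S.: Local $\varepsilon_0$-characters in torsion rings, J. Th\'eor. Nombres Bordeaux 19 (2007), 763--797.
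\bibitem{Y1} Yasuda, S.: Local constants in torsion rings, J. Math. Sci. Univ. Tokyo 16 (2009), 125--197.
\end{thebibliography}

\end{document}
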